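\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BM}{\mathsf{B}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

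\title{Sharp thresholds for existence and uniqueness for the stochastic heat equation with measurable super-linear drift on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the heat equation on $\R^d$ with a super-linear drift and an additive Gaussian noise that is white in time and homogeneous in space. The drift is only measurable, and the noise is any non-zero noise satisfying Dalang's condition. Let $\rho(t,R)$ solve the ordinary differential equation that dominates the drift, started from the size of the data and of the noise on a ball of radius $R$. A global solution exists if $\rho(t,R)=e^{o(R^2)}$. It is pathwise unique in Tychonoff's class if $\rho(t,R)\le R^\alpha$ along a sequence of radii for some $\alpha<1+\beta/2$, where $R^\beta$ is the growth rate of the spectral measure. For $\beta<2$ both thresholds are sharp. For data of order $\sqrt{\log|x|}$ the first condition implies the second, so uniqueness needs no additional hypothesis.
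\end{abstract}

\section{Introduction}\label{S:intro}

We consider the stochastic heat equation with additive noise
\begin{equation}\label{eq:SPDE}
\frac{\partial u}{\partial t}(t,x)=\frac12\Delta u(t,x)+f(t,x,u(t,x))+\dot W(t,x),\qquad u(0,x)=u_0(x),\quad x\in\R^d,
\end{equation}
where the drift is measurable and $|f(t,x,u)|\le Ch(|u|)$ for a super-linear function $h$. An example to keep in mind is
\[
f(u)=\varphi(u)\,u\log(e+|u|)\log\log(e^e+|u|),\qquad \varphi\text{ any bounded Borel function}.
\]
We determine how fast $h$ and $u_0$ may grow if a global solution is to exist, and how fast they may grow if it is to be unique. The two answers are different, and the second depends on the noise.

The natural object of comparison is the flow of the equation $\vartheta'=h(\vartheta)$,
\begin{equation}\label{eq:flow}
\vartheta(t,x)=H^{-1}(H(x)+t),\qquad H(x)=\int_0^x\frac{dy}{h(y)},
\end{equation}
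with the value $+\infty$ after explosion. The flow is global exactly when Osgood's condition $H(\infty)=\infty$ holds. For the role of this condition on bounded domains see \cite{BG,DKZ,FN}. On the line, its failure leads to instantaneous blow-up everywhere \cite{FKN1}. For deterministic equations with unbounded data it does not guarantee even local existence \cite{LRS}.

Our starting point is the work of Salins \cite{Sal}. He constructed a global solution of \eqref{eq:SPDE} for locally Lipschitz $f=f(u)$, data of order $\sqrt{\log|x|}$, and noise satisfying the strong Dalang condition. His majorant $h$ is convex, polynomially bounded, satisfies a second convexity condition, and has a flow bounded by $C_t\exp\exp(x^{\nu_t})$ with $\nu_t<2$. For uniqueness he assumed further that the Lipschitz constant of $f$ on $[-R,R]$ is $o((\log R)^{1+\e})$, and he obtained it among solutions of order $e^{|x|^\nu}$ with $\nu<2/(1+\e)$.

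Other work on the whole space has concentrated on multiplicative noise. Shang and Zhang \cite{SZ} and Joseph and Ovhal \cite{JO} treat drifts of order $u\log u$ on the line, with subexponential data. Chen and Huang \cite{CH} and Chen, Foondun, Huang and Salins \cite{CFHS} work on $\R^d$ with coefficients that vanish at zero and data in $L^p\cap L^\infty$, so that solutions are bounded in space. Foondun, Khoshnevisan and Nualart \cite{FKN2} treat locally Lipschitz coefficients of linear growth on the line, under a restriction on the growth of the Lipschitz constants.

Noise can replace regularity of the drift. For space-time white noise on an interval this goes back to Gy\"ongy and Pardoux \cite{GP1,GP2}. See \cite{BM} and \cite{ABLM} for bounded and for distributional drifts on the line, and \cite{ABGS} for H\"older drifts in Hilbert spaces. The classical arguments for measurable drifts use Girsanov's theorem. That tool is unavailable here, because our noise may be as degenerate as a single Brownian motion that is constant in space.

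In this paper we remove all regularity assumptions on $f$ from the theorems of \cite{Sal}, together with the polynomial bound and the strong form of Dalang's condition. We allow the largest possible class of initial data, and we prove uniqueness among solutions of order $e^{C|x|^2}$. We also find the point at which the noise stops enforcing uniqueness. For instance, with space-time white noise on the line and drifts of linear growth, solutions are unique for data of order $|x|^\alpha$ if $\alpha<3/2$, and need not be if $\alpha>3/2$.

The threshold has a simple explanation. Let $\mu$ be the spectral measure of the noise. On the length scale $1/N$, the frequencies in the ball $B_N$ act like one Brownian motion of variance $\mu(B_N)$. They dominate a drift of size $M$ as soon as $M\le N\sqrt{\mu(B_N)}$. We show that the difference of two solutions then travels at speed at most about $N$, however rough the drift is. It therefore cannot arrive from a distance $R\gg N$. If the drift is larger, it can drive a front that comes in from infinity in finite time.

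To prove the speed bound we condition on the high frequencies and remove the derivative of the drift with a corrector, in the spirit of Zvonkin \cite{Zvo}, Veretennikov \cite{Ver} and the It\^o--Tanaka trick of \cite{FGP}. Our corrector depends on the gradient of the solution as well as on its value. It enters through an exponential change of unknown like the one in \cite{HL}. The existence proof uses the monotone approximation of \cite{GP1,GP2} and an occupation estimate of Krylov's type \cite{Kry1}. The a priori bound combines a weight that moves with the flow \eqref{eq:flow}, as in \cite{Sal}, with the iteration over growing balls used for uniqueness classes of the linear heat equation \cite[Chapter 11]{Gri}.

Section \ref{S:assum} states the results and Section \ref{S:examples} gives examples. Sections \ref{S:conv} and \ref{S:weights} collect facts about the noise and the weight. The a priori bound is in Section \ref{S:apriori} and existence is in Section \ref{S:exist}. Section \ref{S:stab} contains the main estimate, Section \ref{S:uniq} deduces uniqueness, and Section \ref{S:sharp} proves sharpness.

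\section{Assumptions and the results}\label{S:assum}

We write $B_R=\{|x|\le R\}$, $\jb{x}=(1+|x|^2)^{1/2}$ and $\cL=\partial_t-\frac12\Delta$. A standard Brownian motion in $\R^d$ is denoted by $\BM$. With $G(t,x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$ we put
\[
G*F(t,x)=\int_0^t\int_{\R^d}G(t-s,x-y)F(s,y)\,dy\,ds .
\]
We abbreviate $f(t,x,u(t,x))$ to $f(u)$, and similarly for other functions of $(t,x,u)$.

\begin{assumption}\label{A:f}
The drift $f:[0,\infty)\times\R^d\times\R\to\R$ is Borel and $|f(t,x,u)|\le Ch(|u|)$. Here $h:[0,\infty)\to[1,\infty)$ is continuous and nondecreasing, and $g(x):=h(x)/x$ is nondecreasing on $[1,\infty)$.
\end{assumption}

\begin{assumption}\label{A:noise}
The noise is centered Gaussian with formal covariance
\[
\E\,\dot W(t,x)\dot W(s,y)=\delta(t-s)\int_{\R^d}e^{i\xi\cdot(x-y)}\mu(d\xi),
\]
where $\mu$ is a symmetric nonnegative measure with $0<\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$. It is adapted to a filtration $(\mathcal F_t)$ satisfying the usual conditions, and its increments after time $t$ are independent of $\mathcal F_t$.
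\end{assumption}

Finiteness of this integral is Dalang's condition \cite{Dal}, which is needed even when $f=0$. Define
\[
\underline\beta=\liminf_{N\to\infty}\frac{\log\mu(B_N)}{\log N},\qquad
\overline\beta=\limsup_{N\to\infty}\frac{\log\mu(B_N)}{\log N}.
\]
Then $0\le\underline\beta\le\overline\beta\le2$. The strong Dalang condition of \cite{Sal,SS} is equivalent to $\overline\beta<2$.

\begin{assumption}\label{A:data}
The initial function is deterministic and Borel, and $|u_0(x)|\le C\rho_0(|x|)$. Here $\rho_0$ is continuous and nondecreasing, and $\rho_0(R)\ge\sqrt{\log(e+R^2)}$.
\end{assumption}

The lower bound on $\rho_0$ accounts for the size of the noise on $B_R$. Our conditions are stated in terms of the weight $\rho$ and its lower growth exponent $\kappa$:
\[
\rho(t,R)=\vartheta(t,\rho_0(R)),\qquad \kappa(t)=\liminf_{R\to\infty}\frac{\log\rho(t,R)}{\log R}.
\]
Let $U_0(t,x)=\int G(t,x-y)u_0(y)\,dy$, and let $Z$ be a predictable version of the stochastic convolution $\int_0^t\int G(t-s,x-y)W(dy\,ds)$.

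\begin{definition}
Let $u$ be a predictable random field and $v=u-U_0-Z$.
\begin{enumerate}
\item $u$ is a \emph{global mild solution} if almost surely $v=G*f(u)$ at almost every point of $[0,\infty)\times\R^d$, with absolutely convergent integrals.
\item $u$ is a \emph{weak solution} on $[0,T]$ if almost surely $v$ and $f(u)$ are integrable on bounded subsets of $[0,T]\times\R^d$ and, after extension by zero to $t<0$, satisfy $\cL v=f(u)$ as distributions on $(-\infty,T)\times\R^d$.
\item $u$ is in the \emph{Tychonoff class} on $[0,T]$ if $|v(t,x)|\le C_ve^{C_v|x|^2}$ for $t\le T$, with a finite random constant $C_v$.
\end{enumerate}
Solutions that agree almost everywhere, almost surely, are identified.
\end{definition}

Since $U_0+Z$ solves the linear equation, every weak solution in the usual sense of spatial test functions is a weak solution in this sense.

\begin{theorem}[Existence]\label{thm:exist}
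Let Assumptions \ref{A:f}--\ref{A:data} hold, and suppose that
\begin{equation}\label{eq:E}
\log\rho(t,R)=o(R^2)\quad\text{as }R\to\infty,\text{ for every }t>0.\tag{E}
\end{equation}
Then \eqref{eq:SPDE} has a global mild solution adapted to the filtration generated by $W$. The field $v$ is continuous. For every $T$ there is a deterministic $T'$ such that, almost surely, $|v(t,x)|\le\rho(T',8|x|)$ for $t\le T$ and all large $|x|$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:uniq}
Under the hypotheses of Theorem \ref{thm:exist}, suppose that
\begin{equation}\label{eq:U}
\kappa(t)<1+\underline\beta/2\quad\text{for every }t>0.\tag{U}
\end{equation}
Then for every $T$ there is exactly one weak solution on $[0,T]$ in the Tychonoff class. If also $|f(t,x,u)|\le C(1+|u|^p)$ for some $p<1+2/d$, then there is exactly one global mild solution, with no restriction on its growth.
\end{theorem}

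\begin{theorem}[Sharpness]\label{thm:sharp}
Fix $h$, $\mu$ and $\rho_0$ as in Assumptions \ref{A:f}--\ref{A:data}, with $\overline\beta<2$.
\begin{enumerate}
\item[(i)] If \eqref{eq:E} fails, then for $f=h(|u|)$ and $u_0(x)=L\rho_0(|x|)$ with $L$ large there is no global mild solution.
\item[(ii)] If \eqref{eq:E} holds and $\kappa(t)>1+\overline\beta/2$ for some $t$, then there are $f$ and $u_0$ satisfying Assumptions \ref{A:f} and \ref{A:data} for which \eqref{eq:SPDE} has two different global mild solutions in the Tychonoff class. The drift can be taken Lipschitz in $u$, uniformly for $(t,x)$ in bounded sets.
\end{enumerate}
\end{theorem}

For the initial data of \cite{Sal}, condition \eqref{eq:U} is automatic.

\begin{corollary}\label{cor:main}
Let Assumptions \ref{A:f}--\ref{A:data} hold with $\rho_0(R)=\sqrt{\log(e+R^2)}$. Then \eqref{eq:E} is equivalent to
\begin{equation}\label{eq:S}
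\lim_{x\to\infty}\int_x^{\exp\exp(x^2)}\frac{dy}{h(y)}=\infty .
\end{equation}
Under this single condition \eqref{eq:SPDE} has a global mild solution, which is unique among weak solutions in the Tychonoff class.
\end{corollary}

\begin{proof}
Condition \eqref{eq:S} says that, for each $t$, $\vartheta(t,x)\le\exp\exp(x^2)$ for large $x$. This follows from \eqref{eq:E} on taking $x=\rho_0(R)$. Conversely, since $h(y)\ge y$, it gives
\[
\rho(t,R)\le\vartheta\big(t+\log2,\rho_0(R)/2\big)\le\exp\big((e+R^2)^{1/4}\big)
\]
for large $R$. If $\kappa(t)>0$ for some $t$, then $\vartheta(t,x)\ge e^x$ for all large $x$. The flow property then gives $\vartheta(3t,x)\ge\exp\exp\exp x$, contrary to \eqref{eq:S}. Hence $\kappa\equiv0$ and \eqref{eq:U} holds.
\end{proof}

\begin{remark}\label{rem:dich}
If $h(x)\ge cx\log x$ with $c>0$, then $\kappa(t+s)\ge e^{cs}\kappa(t)$, so $\kappa$ is either identically zero or unbounded. For such $h$ and $\overline\beta<2$, the theorems leave no case undecided. Existence and uniqueness in the Tychonoff class hold for all $f$ and $u_0$ allowed by Assumptions \ref{A:f} and \ref{A:data} if and only if \eqref{eq:E} holds and
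\[
\limsup_{R\to\infty}\int_{\rho_0(R)}^R\frac{dy}{h(y)}=+\infty .
\]
\end{remark}

\begin{remark}
For slower $h$ we do not decide the cases between \eqref{eq:U} and the hypothesis of Theorem \ref{thm:sharp}(ii). The drift in that theorem depends on $(t,x)$, and we do not know whether \eqref{eq:U} can be relaxed for $f=f(u)$. The condition $\mu\ne0$ is needed for uniqueness, as $f=\sqrt{|u|}$ shows, and unlike the Lipschitz argument of \cite{Sal} our proof uses that solutions are adapted. If $f$ is continuous in $u$, then Theorem \ref{thm:exist} also holds for $\mu=0$.
\end{remark}

\section{Examples}\label{S:examples}

\begin{example}[The setting of \cite{Sal}]
Let $h_0$ be a majorant as in \cite{Sal}. In particular it is positive, increasing and strictly convex. Put $h(x)=h_0(x)-h_0(0)+\max(1,h_0(0))\max(1,x)$. Then $h$ is as in Assumption \ref{A:f} and $h_0\le h\le Ch_0$. The bound $C_t\exp\exp(x^{\nu_t})$ on the flow of $h_0$ implies \eqref{eq:S}, so Corollary \ref{cor:main} applies. The drifts in the uniqueness theorem of \cite{Sal} are $O(|u|\log^2|u|)$, so the last assertion of Theorem \ref{thm:uniq} applies to them as well.
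\end{example}

\begin{example}[Linear growth]
If $h(x)=\max(1,x)$, then $\rho(t,R)=e^t\rho_0(R)$. When $\underline\beta=\overline\beta=\beta<2$, the critical growth of the data for uniqueness is $|x|^{1+\beta/2}$. We have $\beta=0$ if $\mu$ is finite, and $\beta=1$ for space-time white noise on the line. The Riesz covariance $|x-y|^{-\beta}$, $0<\beta<\min(2,d)$, has exponent $\beta$.
\end{example}

\begin{example}[Logarithmic factors]
Let $\overline\beta<2$. If $h(x)=x\log x$ for large $x$, then \eqref{eq:E} reads $\rho_0(R)=e^{o(R^2)}$. The uniqueness criterion of Remark \ref{rem:dich} reads $\liminf\log\rho_0(R)/\log R=0$. If $h(x)=x\log x\log\log x$ for large $x$, the two conditions become $\rho_0(R)=\exp(R^{o(1)})$ and $\liminf\log\log\rho_0(R)/\log\log R=0$.
\end{example}

\begin{example}[Osgood's condition is not enough]
We adapt an example from \cite{Sal}. Let $x_1=1$ and $x_{n+1}=\exp\exp\exp x_n$, and choose $h$ so that $g=\log x_{n+1}$ on $[2x_n,x_{n+1}]$. The integral of $1/h$ over this interval tends to $1$. Thus $H(\infty)=\infty$ but \eqref{eq:S} fails. Theorem \ref{thm:sharp}(i) gives non-existence for data of order $\sqrt{\log|x|}$, as was expected in \cite{Sal}.
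\end{example}

\section{Stochastic convolution}\label{S:conv}

The variable $Z(t,x)$ is centered Gaussian with variance $\int|\xi|^{-2}(1-e^{-t|\xi|^2})\mu(d\xi)<\infty$. We do not assume that $Z$ is locally bounded.

Let $N\ge2$ be such that $a:=\mu(B_N)>0$. Restricting the Fourier transform of test functions to $B_N$ and to its complement splits the noise into independent parts, $W=W_\le+W_>$. Correspondingly $Z=Z_\le+Z_>$. Let $(\cG_t)$ be the usual augmentation of $\mathcal F_t\vee\sigma(W_>)$, which contains the whole path of $W_>$. Then $Z_>$ is $\cG_0$-measurable, and the increments of $W_\le$ after time $t$ are independent of $\cG_t$.

The spectral measure of $W_\le$ is finite and compactly supported. Hence $X(t,x)=\int_0^t\dot W_\le(s,x)\,ds$ and $Z_\le$ are smooth in $x$, each $X(\cdot,x)$ is a $(\cG_t)$-Brownian motion of variance $a$, and
\begin{equation}\label{eq:split}
Z_\le(t,x)=X(t,x)+\int_0^t\tfrac12\Delta Z_\le(s,x)\,ds .
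\end{equation}

\begin{lemma}\label{lem:low}
We have $\E|\nabla Z_\le(t,x)|^2\le a$ and $\E|\nabla^2Z_\le(t,x)|^2\le aN^2$. For $R\ge N$,
\[
\E\sup_{[0,T]\times B_R}|Z_\le|\le C\sqrt{\log R},
\]
with $C$ independent of $N$ and $R$.
\end{lemma}

\begin{proof}
The first two bounds follow from $\E|\nabla^jZ_\le|^2\le\int_{B_N}|\xi|^{2j-2}\mu(d\xi)$. The variance of $Z_\le$ is at most that of $Z$. Also $\E|Z_\le(t,x)-Z_\le(s,y)|^2\le Ca(|t-s|+|x-y|^2)$ and $a\le CR^2$. The last bound is therefore Dudley's entropy bound.
\end{proof}

The next lemma is used only for Theorem \ref{thm:sharp}; compare \cite{SS}.

\begin{lemma}\label{lem:holder}
Let $0<\eta<1-\overline\beta/2$ and $T>0$. Then $Z$ has a version that is locally $\eta$-H\"older for the distance $|t-s|^{1/2}+|x-y|$. There is a constant $K$ such that, almost surely, for all large $|x|$ the supremum of $|Z|$ and its H\"older seminorm on $[0,T]\times(x+B_1)$ are at most $K\sqrt{\log|x|}$.
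\end{lemma}

\begin{proof}
Take $\eta<\eta'<1-\overline\beta/2$. An increment of $Z$ over distance $\ell$ has variance at most
\[
C\int\min\big(\ell^2,(1+|\xi|^2)^{-1}\big)\mu(d\xi)\le C\ell^{2\eta'}.
\]
By the theorems of Kolmogorov and Fernique, the H\"older norm on $[0,T]\times(x+B_{1+\sqrt d})$ has a Gaussian tail, which does not depend on $x$. Apply the Borel--Cantelli lemma over $x\in\mathbb Z^d$.
\end{proof}

\section{Function spaces and weights}\label{S:weights}

Since $g\ge1$ is nondecreasing, $\vartheta(t,x)\ge xe^{tg(x)}$ for $x\ge1$. Therefore, for $C\ge1$ and $x\ge1$,
\begin{equation}\label{eq:absorb}
\vartheta(s,C\rho(t,R))\le\rho(s+t+\log C,R),\qquad g(x)\le\log\vartheta(1,x).
\end{equation}
In particular, \eqref{eq:E} and \eqref{eq:U} are unaffected when $h$ and $\rho_0$ are multiplied by a constant $C\geq1$. Through Section \ref{S:uniq} we may thus take $C=1$ in Assumptions \ref{A:f} and \ref{A:data}. In those sections we assume \eqref{eq:E}, which implies $H(\infty)=\infty$.

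\begin{lemma}\label{lem:weight}
\begin{enumerate}
\item[(a)] For every $t$, $g(\rho(t,R))=o(R^2)$ and $\log h(\rho(t,R))=o(R^2)$.
\item[(b)] $\log h(x)=o(x^2)$. In particular $h(C|Z(t,x)|)$ has moments of all orders, bounded on $[0,T]\times\R^d$.
\item[(c)] $|U_0(t,x)|\le C_T\rho_0(2|x|)$ for $t\le T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:absorb} and \eqref{eq:E}. For (b), fix $K\ge1$ and write $x=K\sqrt{\log R}$. For large $x$,
\[
g(x)\le g(\rho(\log K,R))\le R^2=e^{2x^2/K^2}.
\]
For (c), use $\rho_0(|x+\BM_t|)\le\rho_0(2|x|)+\rho_0(2|\BM_t|)$ and $\E\rho_0(2|\BM_T|)<\infty$.
\end{proof}

Fix $T$. For $1\le r\le\infty$, let $\cT_r$ be the space of $F$ such that $e^{-\e|x|^2}F\in L^r([0,T]\times\R^d)$ for every $\e>0$. These spaces decrease as $r$ increases. By Lemma \ref{lem:weight}, the functions $U_0$ and $h(C\rho(C,C\jb{x}))$ lie in $\cT_\infty$. Almost surely $h(2|Z|)$, and hence $Z$, lies in $\cT_r$ for all finite $r$.

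\begin{lemma}\label{lem:T}
If $F\in\cT_r$ and $0\le\frac1r-\frac1s<\frac2{d+2}$, then $G*F\in\cT_s$. If $r>1+d/2$, the family $\{G*F':|F'|\le|F|\}$ is equicontinuous on compact sets.
\end{lemma}

\begin{proof}
We have $e^{-2\e|x|^2}\le e^{2\e|x-y|^2}e^{-\e|y|^2}$. For small $\e$, the kernel $e^{2\e|x|^2}G(t,x)$ belongs to $L^p([0,T]\times\R^d)$ for $1\le p<1+2/d$. The first claim is now Young's inequality. The second follows from H\"older's inequality and the continuity of translations in $L^p$.
\end{proof}

We use the classical $L^q$ estimates for the heat operator, $1<q<\infty$; see \cite[Chapters 4 and 5]{Kry2}. Write $\|v\|_{W_q^{1,2}}$ for the sum of the $L^q$ norms of $v$, $\partial_tv$, $\nabla v$ and $\nabla^2v$. The operator $(\cL+1)^{-1}$ is bounded from $L^q$ to $W^{1,2}_q$ on $\R\times\R^d$. Hence so is $F\mapsto G*F$ on $[0,T]\times\R^d$. If $v$ vanishes for $t<0$ and the right side below is finite, then
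\begin{equation}\label{eq:interior}
\|v\|_{W^{1,2}_q((-\infty,\tau)\times B_R)}\le C(d,q)\,\big\||v|+|\cL v|\big\|_{L^q((-\infty,\tau)\times B_{R+1})}.
\end{equation}
Functions in $W_q^{1,2}$ are continuous when $q>1+d/2$.

\section{A pathwise bound}\label{S:apriori}

Differential inequalities are understood in the sense of distributions.

\begin{lemma}\label{lem:local}
Let $a,K\ge1$. Let $v$ and $w$ be continuous on $[s,s+\tau]\times B_{R+r}$, with $|v|\le K$, $|v(s,\cdot)|\le a$, $0\le w\le1$, and
\[
|\cL v|\le h(2|v|+2a)+\cL w .
\]
If
\begin{equation}\label{eq:localcond}
\log(2dK)+8\tau g(8K)\le\frac{r^2}{2d\tau},
\end{equation}
then $|v|\le\vartheta(8\tau,8a)$ on $[s,s+\tau]\times B_R$.
\end{lemma}

\begin{proof}
Let $y(t)=\frac18\vartheta(8(t-s),8a)$, so that $y\ge a$ and $y'=h(8y)$. Put $\phi=(|v|-w-y)^+$. Then $\phi\le K$ and $2|v|+2a\le2\phi+6y$. Considering the cases $\phi\le y$ and $\phi>y$ gives
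\[
h(2|v|+2a)\le h(8y)+8g(8K)\phi .
\]
Each of the functions $\psi=v-w-y$, $\psi=-v-w-y$ and $\psi=0$ therefore satisfies $\cL\psi\le8g(8K)\phi$. So does their maximum $\phi$. Thus $e^{-8g(8K)(t-s)}\phi$ is a subsolution of the heat equation which vanishes at time $s$ and is bounded by $K$. By the maximum principle, on $[s,s+\tau]\times B_R$,
\[
\phi\le Ke^{8\tau g(8K)}\,\Pro\Big(\sup_{t\le\tau}|\BM_t|\ge r\Big)\le 2dKe^{8\tau g(8K)-r^2/(2d\tau)}\le1 .
\]
Hence $|v|\le y+2\le8y$ there.
\end{proof}

\begin{proposition}\label{prop:apriori}
For every $T$ there are a deterministic $T'$ and a finite random variable $R_0$ such that the following holds almost surely. Let $v$ be any continuous function on $[0,T]\times\R^d$ with $v(0,\cdot)=0$, with $|v|\le C_ve^{C_v|x|^2}$ for some $C_v$, and with
\[
|\cL v|\le h(1+|v|+|U_0|+|Z|).
\]
Then $|v|\le\rho(T',8R)$ on $[0,T]\times B_R$ for all $R\ge R_0$.
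\end{proposition}

\begin{proof}
Let $R_n=2^n$, $Q_n=[0,T]\times B_{2R_n}$ and $a_n=C_1\rho_0(4R_n)$, and put $\xi_n=h(2|Z|)\one_{\{|Z|>a_n\}}\one_{Q_n}$. By Lemma \ref{lem:weight}, we can take $C_1$ so large that $a_n\ge1+|U_0|$ on $Q_n$ and
\[
\E\|\xi_n\|_{L^{d+2}}^{d+2}\le CR_n^d\,\Pro(|Z(T,0)|>a_n)^{1/2}\le C/R_n .
\]
Almost surely, then, the continuous function $w_n=G*\xi_n$ satisfies $0\le w_n\le1$ on $Q_n$ for all large $n$. Considering the cases $|Z|\le|v|+a_n$ and $|Z|>|v|+a_n$, we get
\[
|\cL v|\le h(2|v|+2a_n)+\cL w_n\quad\text{on }Q_n .
\]
Set $a_n'=\vartheta(8T,8a_n)$ and $a_n''=\vartheta(8T,8a_n')$. By \eqref{eq:absorb} there is $T'$ with $8a_n''\le\rho(T',4R_n)$ for all $n$. Define
\[
t_n=\sup\{t\le T:\ |v|\le a_n''\text{ on }[0,t]\times B_{R_n}\}.
\]

We apply Lemma \ref{lem:local} twice. First take the interval $[0,t_{n+1}]$, with $R=\frac32R_n$, $r=\frac12R_n$, $a=a_n$ and $K=a_{n+1}''$. The left side of \eqref{eq:localcond} is $o(R_n^2)$ by Lemma \ref{lem:weight}(a). Hence there is a random $n_0$, independent of $v$, such that
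\[
|v|\le a_n'\quad\text{on }[0,t_{n+1}]\times B_{3R_n/2},\qquad n\ge n_0 .
\]
Next choose $C_2\geq1$, depending on $C_v$, so that $|v|\le K_n:=e^{C_2R_n^2}$ on $Q_n$. With $K=K_n$ and $r=\frac12R_n$, condition \eqref{eq:localcond} holds for all
\[
\tau\le\tau_n:=c\min\big(1,R_n/\sqrt{g(8K_n)}\big),
\]
if $c=c(d,C_2)>0$ is small. Apply the lemma with $s=t_{n+1}$, $R=R_n$ and $a=a_n'$. This gives
\begin{equation}\label{eq:tn}
t_n\ge\min(T,t_{n+1}+\tau_n),\qquad n\ge n_0 .
\end{equation}
By Osgood's condition,
\[
\infty=\int_{8K_0}^\infty\frac{dx}{xg(x)}\le\sum_n\frac{\log(K_{n+1}/K_n)}{g(8K_n)}=3C_2\sum_n\frac{R_n^2}{g(8K_n)} .
\]
Since $\min(1,\sqrt x)\ge\min(1,x)$, it follows that $\sum\tau_n=\infty$. Iterating \eqref{eq:tn} yields $t_n=T$ for all $n\ge n_0$. For $R\ge 2^{n_0}$, choose $n$ with $R\le R_n<2R$ to conclude.
\end{proof}

\section{Existence of a mild solution -- Proof of Theorem \ref{thm:exist}}\label{S:exist}

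We prove a slightly more general statement, which is needed in Section \ref{S:sharp}. Theorem \ref{thm:exist} is the case $\tau=0$, in which the construction uses only the noise.

\begin{proposition}\label{prop:extend}
Let $\tau$ be a bounded stopping time. Let $F_0$ be a predictable field that vanishes for $t>\tau$ and lies almost surely in $\cT_\infty$ for every $T$. Suppose that $u^0=U_0+Z+G*F_0$ satisfies $F_0=f(u^0)$ for $t<\tau$. Then there is a global mild solution that equals $u^0$ up to time $\tau$, and for which $v$ is continuous and satisfies the bound of Theorem \ref{thm:exist}.
\end{proposition}

\begin{proof}
Let $f_j$ be the mollification in $u$, at scale $1/j$, of $f\one_{\{|u|\le j\}}$, and let $f_{n,k}=\min_{n\le j\le k}f_j$. Each $f_{n,k}$ is bounded, uniformly Lipschitz in $u$, and dominated by $h(1+|u|)$. Picard iteration gives a continuous adapted solution of
\[
v_{n,k}=G*\big(F_0+\one_{\{t>\tau\}}f_{n,k}(v_{n,k}+U_0+Z)\big).
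\]
By the comparison principle for Lipschitz drifts, $v_{n,k}$ decreases in $k$ and increases in $n$.

Proposition \ref{prop:apriori} applies to every $v_{n,k}$, with the same $T'$ and $R_0$. On $[0,T]\times\R^d$ the functions $\cL v_{n,k}$ are therefore all dominated by
\[
F=h\big(2+2\rho(T',8\max(|x|,R_0))+2|U_0|\big)+h(2|Z|),
\]
which lies almost surely in $\cT_r$ for all finite $r$. By Lemma \ref{lem:T}, the limits in $v=\lim_n\lim_kv_{n,k}$ are locally uniform. So $v$ is continuous, adapted, and satisfies the stated bound. Put $u=v+U_0+Z$, and choose $k(n)$ such that $v_{n,k(n)}\to v$ locally uniformly in probability.

Fix one splitting of the noise as in Section \ref{S:conv}, and set
\[
Y_n=Z_\le+v_{n,k(n)},\qquad b_n(t,x,y)=f_{n,k(n)}(t,x,y+U_0+Z_>).
\]
By Lebesgue's differentiation theorem, $b_n\to f(t,x,y+U_0+Z_>)$ almost everywhere. By \eqref{eq:split}, $Y_n=X+\int_0^tm_n\,ds$ with $m_n=\frac12\Delta Z_\le+\partial_tv_{n,k(n)}$. By \eqref{eq:interior}, the $m_n$ are almost surely bounded in $L^2$ of each bounded set. Lemma \ref{lem:converge} now shows that $b_n(Y_n)\to f(u)$ locally in measure, hence almost everywhere along a subsequence. (If $f$ is continuous in $u$, this convergence is immediate and does not use the noise.) Since $G*F$ is finite everywhere, dominated convergence gives
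\[
v=G*\big(F_0+\one_{\{t>\tau\}}f(u)\big)=G*f(u).\qedhere
\]
\end{proof}

\section{A stability estimate for measurable drifts}\label{S:stab}

In this section $X$ is a field as in Section \ref{S:conv}, normalized so that its spectral measure is a symmetric probability measure on $B_1$. At each point $x$ its quadratic covariations are
\begin{equation}\label{eq:cov}
d\jb{X}=dt,\qquad d\jb{X,\partial_kX}=0,\qquad d\jb{\partial_kX,\partial_lX}=a_{kl}\,dt,
\end{equation}
with constants $|a_{kl}|\le1$. Let $S\ge1$, let $D$ be an open ball of radius greater than $1$, and let $Q=[0,S]\times D$. We write $\|F\|_*^2=\int_Qe^{-2|x|}F^2\,dx\,dt$.

\begin{proposition}\label{prop:stab}
Let $q\ge64d$. For $i=1,2$, let $Y_i=X+\int_0^tm_i\,ds$ on $Q$, where $m_i$ is progressively measurable for $(\cG_t)$. Let $b(t,x,y)$ be a random function on $\R^{d+2}$ that is $\cG_0\otimes$Borel measurable. Suppose that
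\[
\cK:=1+\E\int_{\R^{d+2}}|b|^q+\sum_{i=1,2}\E\int_Q\big(1+|m_i|^q+|\nabla^2Y_i|^q+|\nabla Y_i|^{d+1}\big)<\infty .
\]
For $\chi\in C_c^\infty(D)$ put
\[
\phi=\chi(Y_1-Y_2),\qquad \mathsf r=\cL\phi-\chi\big(b(Y_1)-b(Y_2)\big).
\]
Then for all $\delta,\lambda>0$,
\begin{equation}\label{eq:stab}
\Pro\big(\|\phi\|_*^2>\delta e^{\lambda}\big)\le\Pro\big(\|\mathsf r\|_*^2\ge\delta\big)+\frac{C(d,q)\,S\,\cK^{128/q}}{\lambda}.
\end{equation}
\end{proposition}

No derivative of $b$ appears in \eqref{eq:stab}. The size of $D$ enters only through a power of $\cK$ that is small when $q$ is large.

\begin{proof}
Constants depend only on $d$ and $q$. Let $Y=\theta Y_1+(1-\theta)Y_2$ with $\theta\in[0,1]$, and let $m=\theta m_1+(1-\theta)m_2$. Let $F(t,x,y)$ be $\cG_0\otimes$Borel measurable. Apply Lemma \ref{lem:occ} to $|F|^{q/4}$ for each $x$, and then use Young's inequality with exponents $4$ and $4/3$. Since $S\le C\cK$, this gives
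\begin{equation}\label{eq:occ}
\E\int_Q|F(Y)|^{q/4}\le C\,\E\|F\|_q^q+C\,\E\int_D\Big(S+\int_0^S|m|\,dt\Big)^{4/3}dx\le C\big(\E\|F\|_q^q+\cK^2\big).
\end{equation}

\emph{Step 1: reduction to smooth data.}
Let $b_n$ be obtained from $b$ by truncating its values and its support and then mollifying. We can arrange that $b_n\in C_c^\infty$, $\|b_n\|_q\le\|b\|_q$, and $b_n\to b$ in $L^q(\Omega\times\R^{d+2})$. Shrink $D$ slightly, keeping the support of $\chi$ inside, and let $Y_{i,n}$ be obtained by mollifying $m_i$ in $x$. The corresponding quantities satisfy $\limsup\cK_n\le\cK$. Moreover $\phi_n\to\phi$ and $\cL\phi_n\to\cL\phi$ in $L^2(\Omega\times Q)$.

By Lemma \ref{lem:converge}, $b_n(Y_{i,n})\to b(Y_i)$ in measure. By \eqref{eq:occ} this sequence is bounded in $L^{q/4}$, so it converges in $L^2$. Hence $\mathsf r_n\to\mathsf r$ in $L^2(\Omega\times Q)$, and \eqref{eq:stab} passes to the limit. We may therefore assume that $b\in C_c^\infty$ and that all spatial derivatives of $m_i$ are bounded on $D$ by integrable functions of time. Then
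\begin{equation}\label{eq:linear}
\cL\phi=c\phi+\mathsf r,\qquad c=\int_0^1\partial_yb\big(\theta Y_1+(1-\theta)Y_2\big)\,d\theta .
\end{equation}

\emph{Step 2: decomposition of the potential.}
For $\zeta\in\R^d$ let $D_i=\partial_{x_i}+\zeta_i\partial_y$. Repeated indices are summed. Lemma \ref{lem:corr} provides a smooth $\cG_0$-measurable function $\Phi(t,x,y,\zeta)$ with
\begin{equation}\label{eq:corr}
\partial_t\Phi+\tfrac12D_iD_i\Phi+\tfrac12\partial_y^2\Phi-\Phi=-\partial_yb ,
\end{equation}
and a function $\Psi(t,x,y)$ that controls its derivatives.

Fix $\theta$. For a function $F(t,x,y,\zeta)$ write $[F]=F(t,x,Y(t,x),\nabla Y(t,x))$, and let $Y_{ik}=\partial_i\partial_kY$. The operators $D_i$ are chosen so that the chain rule reads
\begin{equation}\label{eq:chain}
\partial_i[F]=[D_iF]+Y_{ik}[\partial_{\zeta_k}F].
\end{equation}
Put $A=[\Phi]$. For fixed $x$, It\^o's formula and \eqref{eq:cov} give
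\[
dA=\Big([\partial_t\Phi+\tfrac12\Phi_{yy}]+m[\Phi_y]+\partial_km\,[\Phi_{\zeta_k}]+\tfrac12a_{kl}[\Phi_{\zeta_k\zeta_l}]\Big)dt+d\mathcal N,
\]
where $d\mathcal N=[\Phi_y]\,dX+[\Phi_{\zeta_k}]\,d\partial_kX$. Substitute \eqref{eq:corr}. Then use \eqref{eq:chain} with $F=D_i\Phi$ and with $F=\Phi_{\zeta_k}$ to write $[D_iD_i\Phi]$ and $\partial_km\,[\Phi_{\zeta_k}]$ as divergences plus remainders. We obtain
\begin{equation}\label{eq:decomp}
dA+\partial_yb(Y)\,dt=(\nabla\cdot J+I)\,dt+d\mathcal N,
\end{equation}
where
\begin{align*}
J_i&=-\tfrac12[D_i\Phi]+m[\Phi_{\zeta_i}],\\
I&=[\Phi]+m[\Phi_y]+\tfrac12a_{kl}[\Phi_{\zeta_k\zeta_l}]+\tfrac12Y_{ik}[D_i\Phi_{\zeta_k}+\delta_{ik}\Phi_y]
-m\big([D_k\Phi_{\zeta_k}]+Y_{kl}[\Phi_{\zeta_k\zeta_l}]\big).
\end{align*}
Let $\mathsf n=d\jb{\mathcal N}/dt$. Each bracket in $J$, $I$, $\nabla A$ and $\mathcal N$ contains at most one of the operators $D_i,\partial_y$ and at most two derivatives in $\zeta$. Lemma \ref{lem:corr} therefore gives
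\[
V:=3+2|\nabla A|^2+8|J|^2+2|I|+2\mathsf n\le C\Big(1+|m|+|\nabla^2Y|+\jb{\nabla Y}^{(d+1)/q}\Psi(Y)\Big)^4 .
\]
Let $p=q/32\ge2d$. Then
\[
V^p\le C\big(1+|m|^q+|\nabla^2Y|^q+|\nabla Y|^{d+1}+\Psi(Y)^{q/4}\big).
\]
By \eqref{eq:occ} and Lemma \ref{lem:corr},
\begin{equation}\label{eq:V}
\E\int_QV^p\le C\cK^2,\qquad |A|\le A_*:=C\|b\|_q .
\end{equation}
Now average $A$, $J$, $I$ and $\mathcal N$ over $\theta\in[0,1]$, keep the same names, and define $\mathsf n$ and $V$ from the averages. Then \eqref{eq:decomp} holds with $c$ in place of $\partial_yb(Y)$. The bounds \eqref{eq:V} persist by convexity.

\emph{Step 3: energy estimate.}
Let $\mathcal A=A-\jb{x}$, $\psi=e^{\mathcal A}\phi$ and $\mathcal E(t)=\int\psi^2dx$. By \eqref{eq:linear} and \eqref{eq:decomp}, the potential $c$ drops out:
\[
d\psi=e^{\mathcal A}\big(\tfrac12\Delta\phi+\mathsf r\big)dt+\psi\big(\nabla\cdot J+I+\tfrac12\mathsf n\big)dt+\psi\,d\mathcal N .
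\]
Apply It\^o's formula to $\psi^2$ and integrate by parts in $x$; note that $\psi$ has compact support in $D$. The drift of $\mathcal E$ is
\begin{align*}
&\int\Big(-|\nabla\psi|^2+|\nabla\mathcal A|^2\psi^2-4\psi J\cdot\nabla\psi+2(I+\mathsf n)\psi^2+2\psi e^{\mathcal A}\mathsf r\Big)dx\\
&\qquad\le-\frac12\int|\nabla\psi|^2dx+\int V\psi^2dx+e^{2A_*}\int e^{-2|x|}\mathsf r^2dx .
\end{align*}
By the H\"older, Gagliardo--Nirenberg and Young inequalities, and because $2p/(2p-d)\le2$,
\[
\int V\psi^2dx\le C\|V\|_{L^p(D)}\|\nabla\psi\|_2^{d/p}\|\psi\|_2^{2-d/p}\le\frac12\|\nabla\psi\|_2^2+C\big(1+\|V\|_{L^p(D)}^2\big)\mathcal E .
\]
Let $\Gamma(t)=C\int_0^t(1+\|V\|_{L^p(D)}^2)\,ds$ with this last constant. Since $\mathcal E(0)=0$ and $A_*$ is $\cG_0$-measurable, there is a continuous local martingale $\mathcal M$, starting from zero, such that
\[
0\le e^{-2A_*-\Gamma(t)}\mathcal E(t)\le\int_0^t\int e^{-2|x|}\mathsf r^2\,dx\,ds+\mathcal M_t .
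\]
Stop when the double integral reaches $\delta$. The stopped process $\delta+\mathcal M$ is a nonnegative local martingale, so it exceeds $\delta e^{\lambda/2}$ with probability at most $e^{-\lambda/2}\le2/\lambda$. Outside this event and the event $\{\|\mathsf r\|_*^2\ge\delta\}$, we have
\[
\|\phi\|_*^2\le Se^{2+2A_*}\sup_{t\le S}\mathcal E(t)\le\delta\exp\big(\lambda/2+\log S+2+4A_*+\Gamma(S)\big).
\]
By \eqref{eq:V} and H\"older's inequality, $\E(\log S+2+4A_*+\Gamma(S))\le CS\cK^{4/p}$. Since $4/p=128/q$, Markov's inequality gives \eqref{eq:stab}.
\end{proof}

\section{Uniqueness -- Proof of Theorem \ref{thm:uniq}}\label{S:uniq}

The solution of Theorem \ref{thm:exist} is a weak solution in the Tychonoff class. Let $u_1,u_2$ be two such solutions on $[0,T]$, and let $v_i=u_i-U_0-Z$. By Lemma \ref{lem:weight}, $f(u_i)$ is locally in $L^q$ for every finite $q$. By \eqref{eq:interior} we may take $v_i$ continuous and adapted, with $v_i(0,\cdot)=0$. Proposition \ref{prop:apriori} applies to $v_1$ and $v_2$.

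\emph{Step 1: choice of scales.}
Put $M=\rho(T',32R)$. By \eqref{eq:absorb} and Lemma \ref{lem:weight}(c), there is $T''$ such that for all $R$,
\[
h(2M+2|U_0|)\le\rho(T'',32R)\log\rho(T'',32R)\quad\text{on }[0,T]\times B_{4R}.
\]
Choose $\alpha$ with $\kappa(T'')<\alpha<1+\underline\beta/2$; note that $0<\alpha<2$. From now on $R\to\infty$ along a deterministic sequence on which the right side above is at most $R^\alpha$. Choose $\gamma<1$ with $\gamma(1+\underline\beta/2)>\alpha$, and split the noise at $N=R^\gamma$. For large $R$, the variance $a=\mu(B_N)$ satisfies
\begin{equation}\label{eq:scales}
R^\alpha\le N\sqrt a,\qquad C^{-1}\le a\le CN^2 .
\end{equation}

\emph{Step 2: localization.}
Let $\tau$ be the first time at which $\max_i\sup_{B_{4R}}|v_i|$ exceeds $M$, or $T$ if there is no such time. Then $\Pro(\tau<T)\to0$ by Proposition \ref{prop:apriori}. On $[0,\tau]\times B_{4R}$,
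\[
|v_i|\le R^\alpha,\qquad |f(u_i)|\le R^\alpha+h(2|Z|)\le R^\alpha+h(4|Z_\le|)+h(4|Z_>|).
\]
Take smooth cutoffs, with derivatives bounded independently of $R$, as follows. The function $\chi_1$ equals $1$ on $B_{2R}$ and is supported in $B_{3R}$. The function $\chi$ equals $1$ on $B_R$ and is supported in the interior of $B_{2R}$. Define
\[
\bar v_i=G*\big(\one_{\{t\le\tau\}}\cL(\chi_1v_i)\big).
\]
This field is adapted and equals $v_i$ on $[0,\tau]\times B_{2R}$. The estimates of Section \ref{S:weights} give, for every finite $q>1$,
\begin{equation}\label{eq:vbar}
\E\|\bar v_i\|_{W_q^{1,2}([0,T]\times\R^d)}^q\le C_qR^{d+\alpha q}.
\end{equation}
On $Q_R=[0,T]\times B_{2R}$ let
\[
Y_i=Z_\le+\bar v_i=X+\int_0^tm_i\,ds,\qquad m_i=\tfrac12\Delta Z_\le+\partial_t\bar v_i .
\]
Define $b(t,x,y)=f(t,x,y+U_0+Z_>)$ if $(t,x)\in Q_R$, $|y|\le2R^2$, and this value of $f$ has modulus at most $2R^\alpha+h(4|Z_>(t,x)|)$. Otherwise put $b=0$. Then $b$ is $\cG_0$-measurable. Since $Z_>$ has no larger variance than $Z$,
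\begin{equation}\label{eq:bq}
\E\|b\|_q^q\le C_qR^{d+2+\alpha q}.
\end{equation}

Let $\Omega_R$ be the event that $\tau=T$ and $\sup_{Q_R}h(4|Z_\le|)\le R^\alpha$. By Lemmas \ref{lem:low} and \ref{lem:weight}(b), $\Pro(\Omega_R)\to1$. On $\Omega_R$ we have $b(Y_i)=f(u_i)$ almost everywhere in $Q_R$. Writing $w=\bar v_1-\bar v_2=Y_1-Y_2$, we get on $\Omega_R$
\begin{equation}\label{eq:source}
\cL(\chi w)-\chi\big(b(Y_1)-b(Y_2)\big)=-\nabla\chi\cdot\nabla w-\tfrac12w\Delta\chi .
\end{equation}
The right side vanishes on $B_R$.

\emph{Step 3: rescaling.}
Define
\[
\tilde Y_i(t,x)=\frac N{\sqrt a}\,Y_i\Big(\frac t{N^2},\frac xN\Big),\qquad
\tilde b(t,x,y)=\frac1{N\sqrt a}\,b\Big(\frac t{N^2},\frac xN,\frac{\sqrt a\,y}N\Big).
\]
Rescale $X$ in the same way as $Y_i$, and put $\tilde\chi(x)=\chi(x/N)$. We are now in the setting of Section \ref{S:stab}, with $S=TN^2$ and a ball of radius $2RN$. The fields $m_i$, $\nabla^2Y_i$ and $b$ have each been divided by $N\sqrt a$. By Lemma \ref{lem:low}, \eqref{eq:scales}, \eqref{eq:vbar} and \eqref{eq:bq},
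\[
\cK\le C_qR^{C_0},
\]
where $C_0$ depends on $d$ but not on $q$.

By \eqref{eq:source} and \eqref{eq:vbar}, $\E\,\one_{\Omega_R}\|\tilde{\mathsf r}\|_*^2\le CR^Ce^{-2NR}$. Take $\delta=e^{-NR}$ and $\lambda=NR/2$ in Proposition \ref{prop:stab}. Then
\[
\Pro\big(\|\tilde\phi\|_*^2>e^{-NR/2}\big)\le\Pro(\Omega_R^c)+CR^Ce^{-NR}+C_qR^{\gamma-1+128C_0/q}.
\]
Fix $q$ so large that the last exponent is negative, and return to the original variables. For each fixed $r$, with probability tending to one,
\[
\int_0^T\int_{B_r}|v_1-v_2|^2\,dx\,dt\le Ce^{2Nr-NR/2}.
\]
The left side does not depend on $R$ and the right side tends to zero. Hence $u_1=u_2$.

\emph{Step 4: arbitrary mild solutions.}
Suppose that $|f|\le C(1+|u|^p)$ with $1\le p<1+2/d$. Let $u$ be a global mild solution and fix $T$. Since $G*|f(u)|$ is finite at points with arbitrarily large time coordinate, $f(u)\in\cT_1$. In particular $u$ is a weak solution.

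If $f(u)\in\cT_r$ with $r\le1+d/2$, then Lemma \ref{lem:T} gives $f(u)\in\cT_s$ whenever $\frac1s>p\big(\frac1r-\frac2{d+2}\big)$. For every $r\ge1$,
\[
\frac1r-p\Big(\frac1r-\frac2{d+2}\Big)\ge1-\frac{pd}{d+2}>0 .
\]
After finitely many steps $f(u)\in\cT_r$ for some $r>1+d/2$. Then $v\in\cT_\infty$, so $u$ is in the Tychonoff class. \qed

\section{Sharpness -- Proof of Theorem \ref{thm:sharp}}\label{S:sharp}

The set $\{y:|y|\ge|x|\}$ contains a half-space whose boundary passes through $x$. Hence
\begin{equation}\label{eq:half}
\int_{|y|\ge|x|}G(s,x-y)\,dy\ge\tfrac12 .
\end{equation}

\begin{proof}[Proof of (i)]
There are $t_0,\e>0$ and $R_k\to\infty$ with $\rho(t_0,R_k)\ge e^{\e R_k^2}$. Let $T=2t_0+1$, take $K$ from Lemma \ref{lem:holder}, and let $L\ge2K+2$. Suppose that $u$ is a global mild solution. By \eqref{eq:half}, almost surely, for all large $R$,
\[
u\ge\rho_0(R)+G*h(|u|)\quad\text{a.e. on }[0,T]\times\{|x|\ge R\}.
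\]
By \eqref{eq:half} again, a lower bound $u\ge j(t)\ge0$ on this set improves to $u\ge\rho_0(R)+\frac12\int_0^th(j(s))\,ds$. Iterating from $j=0$ gives $u\ge\rho(t/2,R)$. Thus $h(|u|)\ge e^{\e R_k^2}$ on $[2t_0,T]\times\{|x|\ge R_k\}$ for all large $k$. It follows that $G*h(|u|)(t,x)=\infty$ for all $x$ and all $t>T+1/\e$, a contradiction.
\end{proof}

\begin{proof}[Proof of (ii)]
The drift first makes the solution large, so that a large drift is permitted. It then damps the noise, and finally it supports a front arriving from infinity.

Let $\kappa(t_1)>1+\overline\beta/2$. Choose $0<\eta<1-\overline\beta/2$, $\gamma>1$ and $\e>0$ such that $\alpha:=\gamma(2-\eta)+\e<\kappa(t_1)$. Write $\rho=\rho(t,|x|)$. Then
\begin{equation}\label{eq:large}
\jb{x}^\alpha\le C\rho\quad\text{for }t\ge t_1 .
\end{equation}
Define
\[
t_2=t_1+1,\qquad \mathsf T(x)=t_2+\int_{|x|}^\infty(1+r)^{-\gamma}dr,\qquad t_3=\mathsf T(0)+1,
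\]
and let $\Sigma=\{(t,x):\mathsf T(x)\le t\le t_3\}$ be the region behind the front.

\emph{Step 1: damping the noise.}
For $t\in[t_1,t_3]$ put
\[
\phi(t,x)=\jb{x}^{\alpha-2\gamma}+(t_2-t)^+\jb{x}^\alpha,\qquad k=k_0\jb{x}^\alpha/\phi .
\]
Then $0\le k\le k_0\jb{x}^{2\gamma}$. Since $|\cL\phi|\le C\jb{x}^\alpha$, we can fix $k_0$ so that $(\cL+k)\phi\ge\jb{x}^\alpha$. For $F$ of polynomial growth, the solution of polynomial growth to $(\cL+k)\psi=F$, $\psi(t_1,\cdot)=0$, is
\begin{equation}\label{eq:FK}
\mathcal SF(t,x)=\E_{\BM}\int_0^{t-t_1}F(t-s,x+\BM_s)\exp\Big(-\int_0^sk(t-r,x+\BM_r)\,dr\Big)ds .
\end{equation}
For $t<t_1$ set $k=0$, $\mathcal SF=0$ and $\phi=\rho_0(|x|)$. The continuous adapted field $\hat Z=Z-\mathcal S(kZ)$ satisfies $\cL(\hat Z-Z)=-k\hat Z$. We claim that
\begin{equation}\label{eq:damped}
\sup_{[0,t_3]\times\R^d}|\hat Z|/\phi<\infty\quad\text{almost surely}.
\end{equation}

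For $t<t_1$ this is Lemma \ref{lem:holder}. For later times, extend $Z$ by zero to $t<0$. Let $Z_j$ be its mollification over the past, at spatial scale $2^{-\gamma j}$ and time scale $2^{-2\gamma j}$. Let $(\chi_j)_{j\ge0}$ be a smooth dyadic partition of unity on $\R^d$, so that $\jb{x}$ is comparable to $2^j$ on the support of $\chi_j$. Put $Z^\flat=\sum_j\chi_jZ_j$. By Lemma \ref{lem:holder}, on the support of $\chi_j$,
\[
|Z-Z_j|\le C_\omega2^{(\e-\gamma\eta)j},\qquad |Z_j|+|\nabla Z_j|+|\cL Z_j|\le C_\omega2^{(\e+\gamma(2-\eta))j},
\]
where $C_\omega$ denotes a finite random constant. Hence
\[
|Z-Z^\flat|\le C_\omega\jb{x}^{\alpha-2\gamma},\qquad |Z^\flat|+|\cL Z^\flat|\le C_\omega\jb{x}^\alpha .
\]
The function $\psi=\hat Z-(Z-Z^\flat)$ has polynomial growth and satisfies
\[
|(\cL+k)\psi|=|\cL Z^\flat-k(Z-Z^\flat)|\le C_\omega\jb{x}^\alpha,\qquad|\psi(t_1,\cdot)|\le C_\omega\phi(t_1,\cdot).
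\]
The maximum principle gives $|\psi|\le C_\omega\phi$, and \eqref{eq:damped} follows.

Let $\tau$ be the infimum of the times $t\le t_3$ at which $|\hat Z(t,x)|>K\phi(t,x)$ for some $x$, with $\tau=t_3$ if there is none. This is a stopping time. By \eqref{eq:damped} we can fix $K$ so that $\Pro(\tau=t_3)>0$.

\emph{Step 2: the front.}
Let $w=\mathcal S(\jb{x}^\alpha\one_\Sigma)$. By the maximum principle, $0\le w\le\phi$. We claim that $w\ge c_0\phi$ on $\Sigma$ for some $c_0>0$.

Fix $(t,x)\in\Sigma$. Put $\ell=(1+|x|)^{-\gamma}$ and $s_0=2^{-\gamma}\ell^2$, and let $\mathbf e$ be a unit vector with $x=|x|\mathbf e$. Consider the event
\[
\sup_{s\le s_0}|\BM_s|\le2\ell,\qquad \BM_s\cdot\mathbf e\ge\ell\quad\text{for all }s\in[s_0/2,s_0].
\]
By scaling, its probability is a positive constant. On this event, for $s\in[s_0/2,s_0]$ we have $|x+\BM_s|\ge|x|+\ell$, and therefore
\[
\mathsf T(x+\BM_s)\le\mathsf T(x)-s_0\le t-s .
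\]
So $(t-s,x+\BM_s)\in\Sigma$. Also $k\le C\ell^{-2}$ along the path, so the exponential in \eqref{eq:FK} is bounded below. Hence $w(t,x)\ge c\ell^2\jb{x}^\alpha\ge c_0\phi(t,x)$.

\emph{Step 3: the drift and the two solutions.}
Let $u_0=L\rho_0(|x|)$ and $\Xi=U_0+L\,G*h(\rho)$. By \eqref{eq:half}, $\Xi\ge L\rho/2$. Let $K_1=3K/c_0$, and let $\varphi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $t\le t_3$ define the deterministic function
\[
f_0(t,x,u)=Lh(\rho)-k\,(u-\Xi)+K_1\jb{x}^\alpha\one_\Sigma\;\varphi\Big(\frac{u-\Xi}{K\phi}\Big),
\]
and the fields
\[
u_1=\Xi+\hat Z,\qquad u_2=\Xi+\hat Z+K_1w .
\]
On $\Sigma\cap\{t<\tau\}$ we have $u_1-\Xi\le K\phi$ and $u_2-\Xi\ge2K\phi$. Consequently
\[
\cL(u_i-U_0-Z)=f_0(u_i)\quad\text{for }t<\tau,\ i=1,2 .
\]
By \eqref{eq:large}, for $t<\tau$ the quantities $|u_i-\Xi|$, $k|u_i-\Xi|$ and $\jb{x}^\alpha\one_\Sigma$ are at most $C\rho$, with $C$ independent of $L$. We can therefore choose $L$, and then $L'$, so that $u_i\ge2\rho$ and $|f_0(u_i)|\le L'h(\rho)$ for $t<\tau$. Finally let
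\[
f(t,x,u)=\varphi(u/\rho)\max\big(-L'h(\rho),\min(f_0(t,x,u),L'h(\rho))\big)
\]
for $t\le t_3$, and $f=0$ afterwards. Then $|f|\le L'h(|u|)$, and $f$ is Lipschitz in $u$ uniformly on bounded sets of $(t,x)$. Also $f(u_i)=f_0(u_i)$ for $t<\tau$.

The functions $u_i-U_0-Z$ and $F_i=\one_{\{t\le\tau\}}f(u_i)$ lie in $\cT_\infty$. By Tychonoff's uniqueness theorem \cite{Tyc}, $u_i=U_0+Z+G*F_i$ up to time $\tau$. Proposition \ref{prop:extend} extends $u_1$ and $u_2$ from $[0,\tau]$ to global mild solutions in the Tychonoff class. On the event $\{\tau=t_3\}$ they differ throughout $\Sigma$.
\end{proof}

\appendix

\section{Occupation estimates and approximation}

The first lemma is an elementary case of Krylov's estimate \cite{Kry1}.

\begin{lemma}\label{lem:occ}
Let $Y_t=X_t+\int_0^tm_s\,ds$, where $X$ is a real $(\cG_t)$-Brownian motion of variance $a>0$ and $m$ is progressively measurable. For every $\cG_0\otimes$Borel measurable $F\ge0$,
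\[
\E\Big[\int_0^SF(t,Y_t)\,dt\,\Big|\,\cG_0\Big]\le C(a)\,\|F\|_{L^4(\R^2)}\;\E\Big[1+S+\int_0^S|m_t|\,dt\,\Big|\,\cG_0\Big].
\]
\end{lemma}

\begin{proof}
For deterministic $F\in C_c^\infty(\R^2)$, let $U(t,y)=\int_0^\infty e^{-s}\E F(t+s,y+X_s)\,ds$. Then $U_t+\frac a2U_{yy}-U=-F$. The kernel defining $U$ and its $y$-derivative lie in $L^{4/3}(\R^2)$, so $|U|+|U_y|\le C\|F\|_4$. It\^o's formula for $U(t,Y_t)$ gives the bound for such $F$. Applying it to a countable dense family shows that the conditional occupation measure of $(t,Y_t)$ given $\cG_0$ has a density with the corresponding bound in $L^{4/3}$. This gives the general case.
\end{proof}

\begin{lemma}\label{lem:converge}
Let $Q=[0,S]\times D$ with $D$ a ball, and let $X$ be as in Section \ref{S:conv}. Let $Y_n=X+\int_0^tm_n\,ds$ on $Q$, where the $m_n$ are progressively measurable and $\int_Q|m_n|$ is bounded in probability. Suppose that $Y_n\to Y$ in measure on $\Omega\times Q$. Let $b_n$ and $b$ be $\cG_0\otimes$Borel measurable, with $b_n\to b$ in measure on $\Omega\times Q\times[-r,r]$ for each $r$. Then $b_n(Y_n)\to b(Y)$ in measure on $\Omega\times Q$.
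\end{lemma}

\begin{proof}
On $\cG_0\otimes\mathcal B(Q\times\R)$ let $\nu=\Pro\otimes dt\,dx\,dy$. Let $\pi_n$ be the image of $\Pro\otimes dt\,dx$ under $(\omega,t,x)\mapsto(\omega,t,x,Y_n(t,x))$, and define $\pi$ from $Y$ in the same way.

Fix $K$, and set $m_n$ to zero after $\int_0^t\int_D|m_n|$ reaches $K$. For this stopped drift, the set of $(\omega,x)$ where $\E[\int_0^S|m_n|\,dt\,|\,\cG_0]>K^2$ has measure at most $1/K$. Lemma \ref{lem:occ} and H\"older's inequality give, for every measurable $E$,
\[
\pi_n(E)\le|Q|\sup_j\Pro\Big(\int_Q|m_j|\ge K\Big)+\frac SK+C(1+S+K^2)|D|^{3/4}\nu(E)^{1/4}.
\]
By Fatou's lemma, $\pi$ satisfies the same bound when the $y$-sections of $E$ are open. Every measurable set is contained in such a set with almost the same $\nu$-measure, so the bound for $\pi$ holds for all $E$. Since $K$ is arbitrary, $\pi$ and the $\pi_n$ are uniformly absolutely continuous with respect to $\nu$. They are also tight in $y$.

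Composing with $\arctan$, we may assume that $b_n$ and $b$ are uniformly bounded. Let $b^\e$ be a mollification of $b$ in $y$, and write
\[
b_n(Y_n)-b(Y)=(b_n-b^\e)(Y_n)+\big(b^\e(Y_n)-b^\e(Y)\big)+(b^\e-b)(Y).
\]
The middle term tends to zero in measure for fixed $\e$. By uniform absolute continuity and tightness, the other two are small in measure when $\e$ is small and $n$ is large.
\end{proof}

\section{The corrector}

Recall that $D_i=\partial_{x_i}+\zeta_i\partial_y$. The symbols $\mathcal D$ and $\mathcal D'$ stand for any of $D_1,\dots,D_d$, $\partial_y$ and the identity.

\begin{lemma}\label{lem:corr}
Let $q>d+3$ and $b\in C_c^\infty(\R^{d+2})$. There are a smooth solution $\Phi(t,x,y,\zeta)$ of \eqref{eq:corr} and a function $\Psi(t,x,y)$, both depending measurably on $b$, such that
\[
\sup|\Phi|+\|\Psi\|_q\le C(d,q)\|b\|_q,\qquad
|\mathcal D\,\partial_\zeta^\nu\Phi|\le\jb{\zeta}^{(d+1)/q}\,\Psi\quad\text{for }|\nu|\le2 .
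\]
\end{lemma}

\begin{proof}
Let $\mathcal R_\zeta=(1-\partial_t-\frac12D_iD_i-\frac12\partial_y^2)^{-1}$, a Fourier multiplier on $\R^{d+2}$, and put $\Phi=\partial_y\mathcal R_\zeta b$. This is a smooth solution of \eqref{eq:corr}.

The substitution $F(t,x,y)\mapsto F(t,x,y+\zeta\cdot x)$ preserves every $L^q$ norm. It turns $D_i$ into $\partial_{x_i}$ and $\mathcal R_\zeta$ into $\mathcal R_0$, the resolvent of the backward heat operator in $d+1$ space variables. By the estimates recalled in Section \ref{S:weights}, the operators $\mathcal D\mathcal D'\mathcal R_\zeta$ are therefore bounded on $L^q$, uniformly in $\zeta$. At time lag $s$, the kernel of $\partial_y\mathcal R_0$ has norm $Ce^{-s}s^{-1/2-(d+1)/(2q)}$ in $L^{q'}(\R^{d+1})$, where $q'=q/(q-1)$. This is in $L^{q'}(ds)$ because $q>d+3$. Hence $\sup|\Phi|\le C\|b\|_q$.

All the operators above commute. Differentiating their symbols gives
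\[
\partial_{\zeta_k}\mathcal R_\zeta=D_k\partial_y\mathcal R_\zeta^2,\qquad \partial_{\zeta_k}D_i=\delta_{ik}\partial_y .
\]
So every $\zeta$-derivative of $\mathcal D\partial_\zeta^\nu\Phi$ is a finite linear combination of products of operators $\mathcal D\mathcal D'\mathcal R_\zeta$ applied to $b$. Its norm in $L^q(\R^{d+2})$ is at most $C\|b\|_q$, uniformly in $\zeta$.

Let $F$ run over the finitely many functions $\mathcal D\partial_\zeta^\nu\Phi$ with $|\nu|\le2$. Since $q>d$, Sobolev's inequality on unit balls in $\zeta$ gives
\[
\max_F\sup_\zeta\jb{\zeta}^{-d-1}|F|^q\le C\sum_F\int_{\R^d}\jb{\zeta}^{-d-1}\big(|F|^q+|\nabla_\zeta F|^q\big)\,d\zeta=:\Psi^q .
\]
Integrating over $(t,x,y)$ yields $\|\Psi\|_q\le C\|b\|_q$.
\end{proof}

\end{document}
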